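\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
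\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{\textbf{Warps and Lie algebroids for singular foliations\\
of algebraic origin}\footnote{Mathematics Subject Classification (MSC2020):
53D17 (primary), 14B05, 14L30, 32S65, 53C12 (secondary).}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The image of the anchor of a Lie algebroid is a singular foliation. For three
basic families of singular foliations it has been an open problem whether they
arise in this way: the vector fields tangent to an affine variety, those which
vanish on it, and those which annihilate a polynomial.

We prove that all three do, globally, in every dimension, and with no condition
on the singularities. The Lie algebroid is the kernel of a warp. We follow the
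warp by the identities which it satisfies, and these by further identities,
until the syzygy theorem forces the kernel to be a vector bundle.

We also show that an irreducible affine variety with one singular point has the
same singularity, up to smooth factors, as a variety consisting of two orbits
of a linear algebraic group, and that a holomorphic singular foliation which is
transitive away from one point comes locally from a Lie algebroid.
\end{abstract}

\section{Introduction}
\label{sect:intro}

\subsection{Singular foliations, Lie algebroids and warps}

A \emph{singular foliation} is a locally finitely generated module of vector
fields which is closed under the bracket. A Lie algebroid $A$ with anchor $\rho$
\emph{induces} the singular foliation $\rho(\Gamma A)$. All Lie algebroids in
this paper have finite rank. Androulidakis and Zambon \cite[after
Lemma~1.3]{AZ} raised the question of whether every singular foliation is
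locally induced by a Lie algebroid.

The answer has been unknown even for the most familiar examples.
Laurent-Gengoux, Louis and Ryvkin \cite[\S3.1]{LLR} single out the following
families, for which Lie algebroids had been found only in special cases. Here
$W\subset\C^n$ is an affine variety and $\ph$ is a polynomial.
\begin{itemize}
\item[(a)] The vector fields tangent to $W$.
\item[(b)] The vector fields which vanish at every point of $W$.
\item[(c)] The vector fields $X$ for which $X(\ph)=0$.
\end{itemize}
We settle the problem for all three families. Throughout, $\kk$ is $\R$ or $\C$.

\begin{theorem}
\label{thm:main}
Let $M$ be a smooth irreducible affine variety over $\kk$ with coordinate ring
$R$. Given ideals $I_1,\dots,I_r$ and elements $\ph_1,\dots,\ph_r$ of $R$, put
\begin{equation}
\label{eq:F}
\cF=\{X\in\Der R \mid X(I_l)\subset I_l \text{ and } X(\ph_l)\in I_l
\text{ for all } l\}.
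\end{equation}
Then $\cF$ is induced by an algebraic Lie algebroid defined on the whole of $M$.
This Lie algebroid is integrable, and it also induces the holomorphic, real
analytic or smooth singular foliation defined by the same conditions.
\end{theorem}

For (a) take $I_1$ to be the ideal of $W$ and $\ph_1=0$. For (b) take every
$I_l$ to be the ideal of $W$ and the $\ph_l$ to be the coordinates. For (c)
take $I_1=0$.

We phrase the proof in the language of Flari and Mackenzie \cite{FM}. Let $\sigma$
be a section of a vector bundle $E\to M$, and let $b$ be a linear vector field
on $E$ over a vector field $X$ on $M$. They give the two routes from $M$ to $TE$
shown in (\ref{eq:grid}).
\begin{equation}
\label{eq:grid}
\begin{tikzcd}[row sep=1.1cm, column sep=1.4cm]
TE & TM \arrow[l,swap,"T(\sigma)"]\\
E \arrow[u,"b"] & M \arrow[l,"\sigma"] \arrow[u,swap,"X"]
\end{tikzcd}
\end{equation}
The difference of the routes is a section of the core $E$, called the
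\emph{warp}. We write it $b\cdot\sigma$. The theorem of \cite{FM} is that warps
satisfy a universal identity one level up: the three warps of warps in a cube
have sum zero. In $T^3M$ this is the Jacobi identity, and in $T^2E$ it takes the
form
\begin{equation}
\label{eq:ww}
b\cdot(c\cdot\sigma)-c\cdot(b\cdot\sigma)-[b,c]\cdot\sigma=0.
\end{equation}

Thus the $b$ with zero warp are closed under the bracket, and no Jacobi identity
has to be checked for them. They would form a Lie algebroid if
$b\mapsto b\cdot\sigma$ had constant rank. To achieve constant rank we
follow the warp by a map which expresses the identities it
satisfies, this by a map which expresses the identities among those, and so on.
If the resulting complex is exact for $\dim M+2$ steps, the syzygy theorem gives
constant rank. Our cores will be coherent modules and not always vector bundles,
and we use the algebraic identities (\ref{eq:ww}) and
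(\ref{eq:bianchi}), which resemble the identity of \cite{FM}.

Warps make sense for nonlinear actions as well. Let a finite-dimensional Lie
algebra $\g$ act on a manifold $N$ by a homomorphism $\xi\mapsto\xi_N$, and let
$j\colon M\to N$. A vector field $X$ on $M$ and a map $\xi\colon M\to\g$ give
two routes from $M$ to $TN$, with difference
\begin{equation}
\label{eq:warpj}
T(j)\circ X-\xi_N\circ j .
\end{equation}
The pairs $(X,\xi)$ for which (\ref{eq:warpj}) vanishes are closed under
\begin{equation}
\label{eq:bracket}
[(X,\xi),(Y,\eta)]=([X,Y],\,X(\eta)-Y(\xi)+[\xi,\eta]).
\end{equation}
If (\ref{eq:warpj}) maps onto $j^*TN$, they are the sections of a Lie algebroid,
the pullback of the action Lie algebroid in the sense of \cite{HM}. Family (b)
can be treated directly in this way.

\begin{example}
\label{ex:vanish}
Let $\psi\colon\kk^n\to\kk^r$ be a polynomial map, and let
\[
N=\{(x,s,\beta)\in\kk^n\times\kk^r\times\GL_r \mid \beta s=\psi(x)\}
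\cong\kk^n\times\GL_r .
\]
The vector fields
$\xi_{ia}=s_i\,\partial/\partial x_a+
\sum_l(\partial\psi_l/\partial x_a)\,\partial/\partial\beta_{li}$
are tangent to $N$. A bracket of $t\geq2$ of them points in the $\beta$
directions, and its coefficients are polynomials in $x$ and $s$ of degree at
most $\deg\psi-t$ in $x$. So the $\xi_{ia}$ generate a finite-dimensional
nilpotent Lie algebra. It is normalized by the action
$(x,s,\beta)\mapsto(x,gs,\beta g^{-1})$ of $\GL_r$. Let $\g$ be the semidirect
product and put $j(x)=(x,\psi(x),1)$.

In the coordinates $(x,\beta)$, the image of $T(j)$ consists of the $x$
directions and $\mathfrak{gl}_r$ spans the $\beta$ directions. Hence
(\ref{eq:warpj}) is onto. The image of the anchor is generated by the $x$
components of the $\xi_{ia}\circ j$, which are the
$\psi_i\,\partial/\partial x_a$.
\end{example}

Families (a) and (c) need much more than this. We recall what was known.

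For the free divisors of Saito \cite{Saito}, the module (a) is locally free, and
is therefore a Lie algebroid itself. Laurent-Gengoux, Lavau and Strobl
\cite{LLS} showed that an analytic singular foliation is locally induced by a
Lie $\infty$-algebroid. They also showed that for $\ph=x_1^3+\dots+x_4^3$ the
foliation (c), which has six generators, is induced by no Lie algebroid of rank
six. Theorem~\ref{thm:main} provides one of larger rank. Nahari and Strobl
\cite{NS} constructed a Lie groupoid for the octonionic Hopf foliation. The work
closest to ours is that of Davis, Hung, Ko and Qi \cite{DHKQ}, who recently gave
Lie algebroids for the foliations of prescribed vanishing order; compare
\cite[Question~3.1.8]{LLR}.

Several of our tools are borrowed. Section~\ref{ssect:exact} uses the
Maurer--Cartan formalism as in Goldman and Millson \cite{GM}.
Section~\ref{ssect:small} is a finite determinacy argument in the manner of
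Elkik \cite{Elkik}. Section~\ref{sect:proof} uses the resolutions of Tate
\cite{Tate} and Koszul duality. The algebraic origin of $\cF$ is essential to
the method, and we make no claim about arbitrary singular foliations.

\subsection{Outline of the paper}

In Section~\ref{sect:pres} we introduce the Lie algebroids with which we work,
and formulate the stabilizer theorem, Theorem~\ref{thm:stab}. It says that the
kernel of a warp is always the image of another Lie algebroid of the same kind.

Section~\ref{sect:prelim} defines the warp complex and treats two cases: that in
which the complex is exact, and that in which it is exact outside a set of small
dimension. Section~\ref{sect:proof} proves the stabilizer theorem by induction
on dimension.

In Section~\ref{sect:families} we deduce Theorem~\ref{thm:main} and apply it to
singularities. Section~\ref{sect:isolated} treats foliations with an isolated
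singular point, for which no algebraic hypothesis is needed.

\section{Presentations and the stabilizer theorem}
\label{sect:pres}

From now on $M=\Spec R$ is a smooth irreducible affine variety of dimension $n$
over $\kk$. Schemes are of finite type over $\kk$, and representations of
algebraic groups are rational. We use the same letter for a Lie algebroid and
for its $R$-module of sections.

\subsection{Basics on presentations}

\begin{definition}
A \emph{presentation} is a triple $(G,N,j)$ consisting of a connected linear
algebraic group $G$, a quasi-affine $G$-scheme $N$, and a morphism
$j\colon M\to N$, such that
\[
a\colon G\times M\to N,\qquad a(g,x)=g\,j(x),
\]
is smooth and surjective.
\end{definition}

We put $\xi_N(y)=\frac{d}{dt}\big|_{0}\exp(-t\xi)y$, so that the differential of
$a$ along $\{1\}\times M$ is (\ref{eq:warpj}). Its kernel $A$, with the bracket
(\ref{eq:bracket}) and the anchor $\rho(X,\xi)=X$, is the \emph{Lie algebroid of
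the presentation}. It is a finitely generated projective $R$-module. It is
integrated by the pullback of the action groupoid,
\begin{equation}
\label{eq:groupoid}
\{(x',g,x)\in M\times G\times M \mid j(x')=g\,j(x)\}.
\end{equation}
The \emph{trivial presentation}, in which $G$ and $N$ are points, has
$A=\Der R$.

The smooth locus of $a$ is invariant under left translations. Hence, if a
quasi-affine $G$-scheme is smooth along $j(M)$ and (\ref{eq:warpj}) is onto,
then $a$ is smooth, and we obtain a presentation by passing to its open image.

\subsubsection*{Equivariant modules and their warps}

An \emph{equivariant module} is an $R$-module $E$ given as $j^*\cE$, where $\cE$
is a $G$-equivariant coherent sheaf on $N$. An \emph{equivariant map} is the
pullback of a morphism of such sheaves. For
$b=(X,\sum r_\alpha\otimes\xi_\alpha)\in A$ the warp is defined by
\[
b\cdot(r\,j^*e)=X(r)\,j^*e+r\sum r_\alpha\, j^*(\xi_\alpha e),
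\]
where $e$ is a local section of $\cE$. This is well defined because
(\ref{eq:warpj}) vanishes. It is $R$-linear in $b$, satisfies (\ref{eq:ww}),
commutes with equivariant maps, and is a derivation on tensor products.

A submodule of $E$ \emph{descends} if it is the pullback of an equivariant
subsheaf of $\cE$. An element of $E$ \emph{descends} if it is the pullback of an
invariant section. A submodule which descends is preserved by $A$, and an
element which descends has zero warp.

\begin{lemma}
\label{lem:basic}
{\rm (i)} The functor $j^*$ is exact and faithful on equivariant coherent
sheaves.

{\rm (ii)} Every equivariant coherent sheaf is a quotient of $\cO_N\otimes V$
for some finite-dimensional representation $V$ of $G$.
\end{lemma}

\begin{proof}
Equivariance identifies $a^*\cE$ with the pullback of $j^*\cE$ along the
projection $G\times M\to M$. Both this projection and $a$ are faithfully flat,
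which gives (i). Since $N$ is quasi-affine, $\cE$ is generated by finitely many
global sections. The space of global sections is a union of finite-dimensional
representations, which gives (ii).
\end{proof}

By (i), the submodules which descend are closed under finite sums, intersections
and products, and under images and preimages by equivariant maps. If an element
descends and lies in a submodule which descends, then it descends as an element
of that submodule.

\subsubsection*{Refinements}

A \emph{refinement} of $(G,N,j)$ is a presentation $(G',N',j')$ together with a
homomorphism $G'\to G$ and an equivariant morphism $N'\to N$ which carries $j'$
to $j$. It induces a morphism of Lie algebroids $A'\to A$. Equivariant modules
remain equivariant, with $A'$ acting through $A$, and whatever descends
continues to descend.

The simplest refinement is to \emph{adjoin} a connected linear algebraic group
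$H$. We replace $G$ by $G\times H$, with $H$ acting trivially on $N$. The new
Lie algebroid is $A\oplus(R\otimes\operatorname{Lie}H)$.

\begin{lemma}
\label{lem:ratio}
Let $J$ be an ideal which descends, $E$ an equivariant module with $JE=0$, and
$\sigma\in E$. Adjoin $\Gm$ and let it act on $E\oplus R/J$ through a single
character. If $(\sigma,1)$ descends for this action in some refinement, then
$\sigma$ descends there for the original action.
\end{lemma}

\begin{proof}
Let $(\sigma',t)$ be the invariant section which pulls back to $(\sigma,1)$. By
Lemma~\ref{lem:basic}(i), $t$ is a unit. The character cancels in
$t^{-1}\sigma'$.
\end{proof}

\subsection{Formulation of the stabilizer theorem}

For an element $\sigma$ of an equivariant module, and for an ideal
$I\subset R$, write
\[
A_\sigma=\{b\in A\mid b\cdot\sigma=0\},\qquad
A_I=\{b\in A\mid\rho(b)I\subset I\}.
\]
These \emph{stabilizers} are submodules of $A$ closed under the bracket. In
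general they are not projective.

\begin{definition}
We call $\sigma$ \emph{realizable} if there is a refinement in which $\sigma$
descends and for which $A'\to A$ has image $A_\sigma$. Realizable ideals are
defined in the same way, using $A_I$.
\end{definition}

\begin{theorem}[Stabilizer Theorem]
\label{thm:stab}
For every presentation, every element of an equivariant module is realizable.
\end{theorem}

The following remark will be used constantly. If the image of $A'\to A$ contains
$A_\sigma$, then $A'_\sigma$ maps onto $A_\sigma$. So in proving that $\sigma$
is realizable \emph{we may pass to any refinement whose image contains
$A_\sigma$}. Similarly, if several elements and ideals are realized one after
another, the final Lie algebroid maps onto the intersection of their
stabilizers.

We prove the theorem by induction on $d$ in the following two statements. Each
is asserted for all presentations, and both are trivial for $d=-1$.
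\begin{itemize}
\item[$(\mathrm I_d)$] Every prime ideal $\q$ with $\dim R/\q\leq d$ is
realizable.
\item[$(\mathrm S_d)$] Every element of an equivariant module whose support has
dimension at most $d$ is realizable.
\end{itemize}

\subsubsection*{Results used in the proof}

Apart from the Artin--Rees lemma, generic smoothness, and the fact that $R$ has
global dimension $n$, we use the following.

\begin{itemize}
\item[(F1)] A derivation of $R$ which preserves an ideal preserves each of its
minimal primes \cite{Seidenberg}.

\item[(F2)] Let $S$ be a finitely generated algebra over a noetherian
$\mathbb Q$-algebra $B$. By adjoining finitely many generators in each degree,
one obtains a resolution $K\to S$ by a free graded commutative differential
$B$-algebra \cite{Tate}. For an $S$-module $P$, the cohomology of $\Der_B(K,P)$
is the Andr\'e--Quillen cohomology $D^i(S/B,P)$, which commutes with
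localization. It vanishes for $i\geq1$ where $S$ is smooth over $B$. If $S=B/J$,
then $D^1=\Hom_B(J,P)$, and $D^i$ vanishes for $i\geq2$ where $J$ is generated
by a regular sequence \cite{Quillen}.

\item[(F3)] Let $S$ be a commutative graded algebra over a field of
characteristic zero, generated by finitely many elements of degree one. For
large $e$ the Veronese subalgebra $S^{(e)}=\bigoplus_tS_{et}$ is Koszul
\cite{Backelin}. Let $\pi$ be the graded Lie algebra generated by
$\pi^1=S_e^*$, with relations $S_{2e}^*\subset\Sym^2\pi^1$. Its enveloping
algebra is the quadratic dual of $S^{(e)}$. By Koszul duality \cite{PP}, the
Chevalley--Eilenberg algebra of $\pi$, with $(\pi^i)^*$ in homological degree
$i-1$, is then a free resolution of $S^{(e)}$.
\end{itemize}

\section{Preliminaries for the proof of the stabilizer theorem}
\label{sect:prelim}

\subsection{The warp complex}

Fix $m=n+3$. Let $\cL=\cL^1\oplus\dots\oplus\cL^m$ be an equivariant coherent
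sheaf of graded Lie algebras on $N$. The bracket is $\cO_N$-bilinear, obeys the
usual rule of signs, and is zero in degrees above $m$. Put $L=j^*\cL$, and let
$\sigma\in L^1$ satisfy $[\sigma,\sigma]=0$.

Taking the warp of this equation gives $[\sigma,b\cdot\sigma]=0$ for all
$b\in A$. The Jacobi identity gives $d_\sigma^2=0$, where
$d_\sigma=[\sigma,\,\cdot\,]$. We therefore have a complex of $R$-modules
\begin{equation}
\label{eq:complex}
A\xrightarrow{\ b\,\mapsto\, b\cdot\sigma\ }L^1\xrightarrow{\ d_\sigma\ }L^2
\xrightarrow{\ d_\sigma\ }\cdots\xrightarrow{\ d_\sigma\ }L^m ,
\end{equation}
which we call the \emph{warp complex}. By its \emph{cohomology} we always mean
the cohomology at $L^1,\dots,L^{m-1}$. We call the complex \emph{exact} if this
is zero.

\subsection{First case: the warp complex is exact}
\label{ssect:exact}

\begin{proposition}
\label{prop:exact}
If the warp complex is exact, then $\sigma$ is realizable.
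\end{proposition}

\begin{proof}
\step1 Resolve $\cL$.

We construct a free graded Lie algebra $\fr=\bigoplus\fr^i_p$ on a bigraded
representation of $G$, taken modulo the terms with $i>m$. Here $i\geq1$ is the
\emph{weight}, $p\geq0$, and the degree which governs signs is $i-p$. Each
$\fr^i_p$ will be finite-dimensional. We also construct an equivariant
$\cO_N$-linear derivation $\delta$ of $\cO_N\otimes\fr$, and an equivariant
homomorphism $\eps\colon\cO_N\otimes\fr\to\cL$ which vanishes for $p>0$, such
that
\begin{equation}
\label{eq:res}
\cdots\xrightarrow{\delta}\cO_N\otimes\fr^i_1\xrightarrow{\delta}
\cO_N\otimes\fr^i_0\xrightarrow{\eps}\cL^i\to0
\end{equation}
is exact for each $i$.

The generators with $p=0$ are given by Lemma~\ref{lem:basic}(ii), applied to the
$\cL^i$. Once the generators up to $p$ are chosen, apply the same lemma to the
kernel of (\ref{eq:res}) at $\cO_N\otimes\fr^i_p$. Take the resulting
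representation as the generators of bidegree $(i,p+1)$, and let $\delta$ be the
given map on them. This does not alter the terms up to $p$.

By Lemma~\ref{lem:basic}(i), the sequences (\ref{eq:res}) remain exact over $R$.
Write $\fr^{(t)}$ for the part of $\fr$ of degree $t$. It is finite-dimensional,
since there are only $m$ weights.

\step2 Lift $\sigma$.

For $\tau$ of degree one put $\Omega(\tau)=\delta\tau+\frac12[\tau,\tau]$. The
Jacobi identity gives
\begin{equation}
\label{eq:bianchi}
\delta\,\Omega(\tau)+[\tau,\Omega(\tau)]=0 .
\end{equation}
Choose $\tau\in R\otimes\fr^{(1)}$ with $\eps(\tau)=\sigma$. Then
$\eps(\Omega(\tau))=0$. Suppose that the lowest weight in $\Omega(\tau)$ is $i$.
By (\ref{eq:bianchi}) the component of that weight is $\delta$-closed. By
(\ref{eq:res}) it equals $\delta\mu$ for some $\mu\in\ker\eps$ of weight $i$ and
degree one. Replacing $\tau$ by $\tau-\mu$ raises the lowest weight. After at
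most $m$ such corrections we have
\[
\eps(\tau)=\sigma,\qquad\Omega(\tau)=0 .
\]

\step3 Show that the lifted warp has constant rank.

Put $Q^0=A\oplus(R\otimes\fr^{(0)})$, and $Q^t=R\otimes\fr^{(t)}$ for $t\neq0$.
Define $D=\delta+[\tau,\,\cdot\,]$ on $R\otimes\fr$, and $Db=b\cdot\tau$ on $A$.
Then $D^2=0$; on $A$ this is the equation $b\cdot\Omega(\tau)=0$.

The identity of $A$ and the map $\eps$ form a surjective chain map from $Q$ to
(\ref{eq:complex}). Its kernel is acyclic, because $\delta$ is acyclic on it in
each weight and $[\tau,\,\cdot\,]$ raises weights. Hence $Q$ is exact in degrees
$1,\dots,m-1$, and
\begin{equation}
\label{eq:onto}
\ker(D\colon Q^0\to Q^1)\longrightarrow A_\sigma\quad\text{is onto.}
\end{equation}
In particular
\[
0\to Q^3/DQ^2\to Q^4\to\dots\to Q^m\to Q^m/DQ^{m-1}\to0
\]
is exact. It contains $m-3=n$ free modules, so $Q^3/DQ^2$ is projective. Thus
\begin{equation}
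\label{eq:split}
Q^0\to Q^1\to Q^2\to Q^3\to Q^3/DQ^2\to0
\end{equation}
is an exact sequence of projective modules. It splits, and so it is exact on the
fibre at every point of $M$.

\step4 Construct the refinement.

Let $N^\sharp\subset N\times\fr^{(1)}$ be the closed subscheme of pairs
$(y,\theta)$ with $\delta_y\theta+\frac12[\theta,\theta]=0$. Let $U$ be the
unipotent group of the nilpotent Lie algebra $\fr^{(0)}$. It acts on $N^\sharp$
by conjugating $\delta_y+\theta$; infinitesimally, $u\in\fr^{(0)}$ moves $\theta$
by $[u,\theta]-\delta_yu$. So $G'=G\ltimes U$ acts on $N^\sharp$. Put
$j'=(j,\tau)\colon M\to N^\sharp$.

We claim that $N^\sharp\to N$ is smooth at $j'(x)$ for every closed point $x$.
Let $B$ be a local Artin algebra, and $\mathfrak n$ an ideal annihilated by its
maximal ideal. Suppose given a $B$-point $y$ of $N$ centred at $j(x)$, and a
solution of the equation modulo $\mathfrak n$ centred at $\tau(x)$. Lift this
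solution arbitrarily to $\theta$. Then $\Omega(\theta)$ lies in
$\mathfrak n\otimes\fr^{(2)}$, and it is $D_x$-closed by (\ref{eq:bianchi}). By
(\ref{eq:split}) it equals $D_x\mu$ with $\mu\in\mathfrak n\otimes\fr^{(1)}$.
So $\theta-\mu$ is a solution over $B$, and the claim follows.

The relative tangent space of $N^\sharp\to N$ at $j'(x)$ is the kernel of $D_x$
on $\fr^{(1)}$. Consider the differential of $G'\times M\to N^\sharp$ at
$(1,x)$. Its composite with the projection to $T_{j(x)}N$ is onto, with kernel
the fibre $Q^0_x$. On this kernel the differential is
\[
(b,u)\longmapsto b\cdot\tau+[u,\tau]-\delta u=D(b,-u),
\]
which is onto the relative tangent space by (\ref{eq:split}). Hence
$G'\times M\to N^\sharp$ is smooth. Let $N'$ be its image.

Then $(G',N',j')$ is a refinement, with Lie algebroid
$A'=\{(b,u)\mid D(b,-u)=0\}$. By (\ref{eq:onto}), the image of $A'$ in $A$ is
$A_\sigma$. Finally, $(y,\theta)\mapsto\eps_y(\theta)$ is a $G$-invariant section
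of the pullback of $\cL^1$. It is also $U$-invariant, since $U$ changes the
component of $\theta$ of weight one by a $\delta$-boundary. Its pullback along
$j'$ is $\sigma$, so $\sigma$ descends.
\end{proof}

\subsection{Second case: the cohomology has small support}
\label{ssect:small}

\begin{proposition}
\label{prop:small}
Assume $(\mathrm I_{d-1})$ and $(\mathrm S_{d-1})$. If the cohomology of the
warp complex has support of dimension at most $d-1$, then $\sigma$ is
realizable.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exact} we may suppose that the cohomology is not zero.

\step1 Make the support descend.

Each $b\in A_\sigma$ acts on (\ref{eq:complex}), by the bracket on $A$ and by
the warp on $L$. This action commutes with the differentials; for the first one
this is (\ref{eq:ww}). It satisfies the Leibniz rule over $\rho(b)$. So
$\rho(b)$ preserves the annihilator of the cohomology, and by (F1) it preserves
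the minimal primes $\q_1,\dots,\q_s$ of this annihilator. Let $I$ be their
intersection.

Realize the $\q_l$ in turn, using $(\mathrm I_{d-1})$. The image of the
resulting Lie algebroid contains both $A_\sigma$ and $IA$. We pass to this
refinement and keep the notation $A$. Now $I$ descends, and the cohomology of
the new warp complex is still annihilated by a power of $I$.

\step2 Make a finite jet of $\sigma$ descend.

Let $Z^i$ and $B^i$ be the cycles and boundaries in $L^i$. A power of $I$ carries
$Z^i$ into $B^i$. So by the Artin--Rees lemma there is a $c\geq1$ with
\begin{equation}
\label{eq:AR}
Z^i\cap I^{l+c}L^i\subset I^lB^i\qquad(l\geq0,\ 1\leq i\leq m-1).
\end{equation}
Put $J^i=I^{(i+1)c}L^i$ for $1\leq i\leq m$. These submodules descend. By
$(\mathrm S_{d-1})$ we can realize the class of $\sigma$ in $L^1/J^1$. The new
Lie algebroid $A'$ has image $\{b\in A\mid b\cdot\sigma\in J^1\}$, which
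contains $A_\sigma$. Using (\ref{eq:AR}),
\begin{equation}
\label{eq:deg1}
A'\cdot\sigma=B^1\cap J^1=Z^1\cap J^1 .
\end{equation}

\step3 Find an exact subcomplex.

Put $F^1=J^1$, and $F^i=J^i+d_\sigma J^{i-1}$ for $i\geq2$. Counting powers of
$I$, and using $d_\sigma^2=0$, we have
\[
[J^i,J^l]\subset J^{i+l},\qquad
[J^i,d_\sigma J^l]\subset J^{i+l+1},\qquad
[d_\sigma J^i,d_\sigma J^l]=d_\sigma[J^i,d_\sigma J^l].
\]
So $F$ is a graded Lie subalgebra of $L$, preserved by $d_\sigma$.

The complex $A'\to F^1\to\dots\to F^m$ is exact at $F^1$ by (\ref{eq:deg1}). Let
$2\leq i\leq m-1$, and let $z+d_\sigma z'$ be a cycle, with $z\in J^i$ and
$z'\in J^{i-1}$. By (\ref{eq:AR}),
\[
z\in Z^i\cap I^{(i+1)c}L^i\subset I^{ic}B^i=d_\sigma J^{i-1}.
\]
So the complex is exact at $F^i$ as well.

\step4 Apply the first case.

Give $L\oplus R$ the bracket for which $R$ is central of degree one, and put
$\hat\sigma=(\sigma,1)$. By Step~2, the submodule
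\[
J^1\oplus R\hat\sigma=\{(\mu,t)\in L^1\oplus R\mid
\mu\equiv t\sigma \bmod J^1\}
\]
descends. Hence so does the Lie subalgebra which it generates together with the
$J^i$. By Step~3 this subalgebra is $\hat F=F\oplus R\hat\sigma$.

Adjoin $\Gm$, acting by the $i$-th power character in degree $i$. The warp
complex of $\hat\sigma\in\hat F^1$ is
\[
A'\oplus R\to F^1\oplus R\hat\sigma\to F^2\to\dots\to F^m,
\]
with first map $(b,r)\mapsto b\cdot\sigma+r\hat\sigma$. It is exact by Step~3,
and the stabilizer of $\hat\sigma$ is $A'_\sigma\oplus0$. By
Proposition~\ref{prop:exact}, $\hat\sigma$ is realizable. By
Lemma~\ref{lem:ratio}, the same refinement realizes $\sigma$.
\end{proof}

\section{Proof of the stabilizer theorem}
\label{sect:proof}

Let $d\geq0$ and assume $(\mathrm I_{d-1})$ and $(\mathrm S_{d-1})$. We prove
$(\mathrm I_d)$ and then $(\mathrm S_d)$. In each case we construct a warp
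complex to which Proposition~\ref{prop:small} applies.

\subsection{Prime ideals}

Let $\q$ be prime and let $Z=\Spec R/\q$ have dimension at most $d$.

\step1 Pass to the orbit closure.

Let $Y\subset N$ be the reduced closure of $a(G\times Z)$, and write
$j^{-1}(Y)=M_Y=\Spec B$. The ideal of $M_Y$ descends, $Z\subset M_Y$, and
$G\times M_Y=a^{-1}(Y)$ is smooth over $Y$.

The morphism $G\times Z\to Y$ is a dominant morphism of integral schemes. By
generic smoothness and translation, there is a dense open $Z^\circ\subset Z$
such that, for $z\in Z^\circ$, the scheme $Z$ is smooth at $z$, the scheme $Y$
is smooth at $j(z)$, and
\begin{equation}
\label{eq:TY}
T_{j(z)}Y=T(j)(T_zZ)+\g_N(j(z)).
\end{equation}
It follows that $M_Y$ is smooth at $z$. By (\ref{eq:TY}), for every
$X\in T_zM_Y$ there are $X'\in T_zZ$ and $\xi\in\g$ with $(X-X',\xi)\in A_z$.
So the anchor maps $A_z$ onto the normal space of $Z$ in $M_Y$.

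\step2 Encode $\q$ as an element of square zero.

By (F2) there is a free graded commutative $\kk$-algebra $\Lambda$, on finitely
many generators of degrees $1,\dots,m$, and a $B$-linear differential $\partial$
on $K=B\otimes\Lambda$, such that
\[
H_0(K)=R/\q,\qquad H_i(K)=0\quad(0<i<m).
\]
Let $\Der^i\Lambda$ be the finite-dimensional space of derivations which lower
degrees by $i$. Adjoin the group of graded automorphisms of $\Lambda$. It is a
connected linear algebraic group with Lie algebra $\Der^0\Lambda$. Put
$\cL^i=\cO_Y\otimes\Der^i\Lambda$ for $1\leq i\leq m$. Then $\partial\in L^1$
and $[\partial,\partial]=0$.

An element $(b,\theta)$ of $A\oplus(R\otimes\Der^0\Lambda)$ defines a derivation
$\Theta=\rho(b)+\theta$ of $K$, and $(b,\theta)\cdot\partial=[\Theta,\partial]$.
If this vanishes, then $\rho(b)$ preserves $\partial K_1=\q B$, so $b\in A_\q$.

Conversely, let $b\in A_\q$. We extend $\rho(b)$ to a derivation $\Theta$ of $K$
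commuting with $\partial$, by induction on the degree of the generators. If $y$
is a generator of degree one, then $\Theta(\partial y)\in\q B$. If $y$ has
degree $i$ with $1<i\leq m$, then $\Theta(\partial y)$ is a cycle of degree
$i-1$. In both cases it is a boundary, and we choose $\Theta(y)$ to bound it.
Thus the stabilizer of $\partial$ maps onto $A_\q$.

If $\partial$ descends, then so does $\partial K_1$, and hence so does $\q$. It
therefore suffices to realize $\partial$.

\step3 Calculate the cohomology.

Let $K'$ be the kernel of $K\to R/\q$. It has no homology in degrees below $m$.
Filter the complex $\Der_B(K,K')$ by the degrees of the generators. A generator
of degree $l\leq m$ contributes a copy of $H_{l-i}(K')$ in degree $i$, and this
is zero for $i\geq1$. Hence
\[
H^i\Der_B(K,K)=H^i\Der_B(K,R/\q)=D^i\big((R/\q)/B,\,R/\q\big)
\qquad(1\leq i\leq m-1).
\]
For the second equality, note that $K$ extends to a full resolution by
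generators of degree greater than $m$.

These modules are supported on $Z$. For $2\leq i\leq m-1$ they are the
cohomology of the warp complex. They vanish on $Z^\circ$ by (F2), because $Z$
and $M_Y$ are smooth there.

In degree one, the cohomology of the warp complex is the cokernel of the map
$A\to\Hom_B(\q B,R/\q)$ given by the anchor. This vanishes on $Z^\circ$ by
Step~1.

So the cohomology is supported on $Z\setminus Z^\circ$, which has dimension at
most $d-1$. Proposition~\ref{prop:small} now gives $(\mathrm I_d)$.

\subsection{Elements of equivariant modules}

Let $\sigma\in E$, where the support of $E$ has dimension at most $d$.

\step1 Reduce to a module annihilated by a prime ideal.

The annihilator of $E$ is preserved by all of $\rho(A)$, and by (F1) so are its
minimal primes. By $(\mathrm I_d)$ we may pass to a refinement, with $A'\to A$
onto, in which these primes descend. Some product of them annihilates $E$.

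It is therefore enough to prove the following. Let $J_1$ and $J_2$ be ideals
which descend. Suppose that, in every refinement, the elements of equivariant
modules annihilated by $J_1$ or by $J_2$ are realizable. Then the same holds for
$J_1J_2$.

So let $J_1J_2E=0$. First realize the class of $\sigma$ in $E/J_1E$. The image
of this refinement contains $A_\sigma$, so we may pass to it. With
$\hat\sigma=(\sigma,1)$, the submodule
\[
\hat E=\{(\mu,t)\in E\oplus R\mid\mu\equiv t\sigma\bmod J_1E\}
=J_1E\oplus R\hat\sigma
\]
now descends, and $\hat E/J_2\hat E=J_1E\oplus(R/J_2)\hat\sigma$. Every warp
$b\cdot\hat\sigma=(b\cdot\sigma,0)$ lies in $J_1E$. So the class of $\hat\sigma$
in $\hat E/J_2\hat E$ has the same stabilizer as $\sigma$.

Realize this class. The equivariant map $\hat E\to\hat E/J_2\hat E\oplus R$ is
injective, and the image of $\hat\sigma$ descends. Hence $\hat\sigma$ descends,
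and so does $\sigma$.

\step2 Form the cone swept out by $\sigma$.

We may now assume that $\p E=0$, where $\p$ is a prime which descends and
$Z=\Spec R/\p$ has dimension at most $d$. Let $Y\subset N$ be the corresponding
invariant subscheme. Then $G\times Z\to Y$ is smooth and surjective, so $Y$ is
integral.

Put $\cV=\cE\oplus\cO_Y$ and $v=(\sigma,1)\in j^*\cV$. Adjoin $\Gm$, acting on
$\cV$ by scalars, and write $\hat G=G\times\Gm$ and $\hat A=A\oplus R$. Let
$Y^\circ$ be the invariant dense open set on which $\cV$ is locally free over
$\cO_Y$, and let $Z^\circ=j^{-1}(Y^\circ)$. For $e\geq1$ let $C_e$ be the
reduced closure, in the total space of $\Sym^e\cV$ over $Y^\circ$, of the image
of
\begin{equation}
\label{eq:cone}
\hat G\times Z^\circ\ni(g,x)\longmapsto g\,v(x)^e .
\end{equation}
It is an integral invariant cone. Let $S$ be the graded coordinate ring of the
generic fibre of $C_1$, an algebra over the function field $\kk(Y)$. The generic
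fibre of $C_e$ is then $\Spec S^{(e)}$. Fix $e$ as in (F3), and put $w=v^e$.

In the decomposition $\Sym^e(E\oplus R/\p)=\bigoplus_{l\leq e}\Sym^lE$, taken
over $R/\p$, the components of $w$ are the $\binom el\sigma^l$. So the
stabilizer of $w$ in $\hat A$ is $A_\sigma\oplus\p$. If $w$ descends, then so
does $\sigma$, by Lemma~\ref{lem:ratio}. It therefore suffices to realize $w$.

\step3 Construct the graded Lie algebra.

Let $\cL^1\subset\Sym^e\cV$ consist of the sections annihilated, over $Y^\circ$,
by the linear forms which vanish on $C_e$. Let $\cR\subset\Sym^2\cL^1$ consist
of the sections annihilated, over $Y^\circ$, by the quadratic forms which vanish
on $C_e$. These are equivariant coherent subsheaves, with generic fibres $S_e^*$
and $S_{2e}^*$.

The two quotient sheaves are torsion-free over $\cO_Y$. Since
$\hat G\times Z\to Y$ is flat, their pullbacks are torsion-free over $R/\p$. The
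map (\ref{eq:cone}) takes its values in $C_e$, so the class of $w$ in the first
pullback vanishes at the generic point, and is therefore zero. The same then
holds for $w^2$ in the second. Hence $w\in L^1$ and $w^2\in j^*\cR$.

The free graded Lie algebra on $\cL^1$ over $\cO_Y$ has $\Sym^2\cL^1$ as its
part of degree two. Let $\cL$ be its quotient by the ideal generated by $\cR$
and by the degrees above $m$. Then $[w,w]=0$. The generic fibre of $\cL$ is the
Lie algebra $\pi$ of (F3), truncated above degree $m$.

\step4 Show that the warp complex is exact at the generic point of $Z$.

Let $\kappa$ be the function field of $\hat G\times Z$, and let $(g,x)$ be the
generic point, regarded as a $\kappa$-point. It is enough to check exactness
after tensoring with $\kappa$. The point $\theta=g\,w(x)$ lies over the generic
point of $C_e$, so it is a smooth point of $\Spec S^{(e)}$ over $\kk(Y)$.
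Translation by $g$ identifies $(L\otimes\kappa,d_w)$ with the truncation of
$(\pi\otimes\kappa,[\theta,\,\cdot\,])$.

Up to sign, the complex $(\pi\otimes\kappa,[\theta,\,\cdot\,])$ is the complex
of derivations at $\theta$ of the Chevalley--Eilenberg algebra, with $\pi^{i+1}$
in degree $i$. By (F3) and (F2) it is exact at $\pi^i$ for $i\geq2$. Its cycles
in $\pi^1$ form the tangent space at $\theta$ to the fibre of $C_e\to Y$.

The morphism $\hat G\times Z^\circ\to C_e$ is dominant, so its differential at
$(g,x)$ is onto. Hence every vector tangent to the fibre comes from the kernel
of the differential of $\hat G\times Z\to Y$. This kernel is the translate by
$g$ of $\hat A\otimes\kappa$, and the translate of $b$ is sent to
$g(b\cdot w)$. This proves exactness at $L^1$.

The cohomology is therefore supported on a proper closed subset of $Z$, and
Proposition~\ref{prop:small} gives $(\mathrm S_d)$. This finishes the induction.
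The statement $(\mathrm S_n)$ is Theorem~\ref{thm:stab}. \qed

\medskip

We add a comment on the method.

It would be natural to start from generators of $\cF$, choose structure
functions, and try to correct the failure of the Jacobi identity. In general
this leads to higher brackets, as in \cite{LLS}. Here the Jacobi identity holds
at every stage, and what has to be corrected is a jump in rank. This is a
question about modules, and the syzygy theorem limits the number of levels
involved to $n+3$.

Two features of the algebraic setting are used. Lemma~\ref{lem:basic}(ii) keeps
every level finite-dimensional. Generic smoothness makes the identities complete
on a dense open set, so that the induction can proceed on its complement. The
ranks obtained are large, and we have not tried to estimate them.

\section{Vector fields which preserve ideals and functions}
\label{sect:families}

\subsection{Proof of Theorem~\ref{thm:main}}

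First we show that every ideal $I=(\psi_1,\dots,\psi_s)$ is realizable, for any
presentation. Adjoin $\GL_s$ and regard $\psi$ as an element of the equivariant
module $R^s$. Its warp along $(b,\xi)\in A\oplus(R\otimes\mathfrak{gl}_s)$ is
$\rho(b)\psi+\xi\psi$. So the stabilizer of $\psi$ maps onto $A_I$. If $\psi$
descends, then so does $I$. Theorem~\ref{thm:stab} now applies.

Start from the trivial presentation and realize $I_1,\dots,I_r$ in turn. The
image of the anchor then consists of the derivations which preserve all the
$I_l$, and $E=\bigoplus_lR/I_l$ is an equivariant module. Let $\sigma\in E$ have
as components the classes of the $\ph_l$. Its warp along $b$ has components
$\rho(b)\ph_l$ modulo $I_l$. Realizing $\sigma$ gives a presentation with
$\rho(A)=\cF$. The groupoid (\ref{eq:groupoid}) integrates $A$.

Finally, $\cF$ is the kernel of the $R$-linear map from $\Der R$ to a finite sum
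$P$ of modules $R/I_l$ which evaluates a derivation on $\ph_l$ and on generators
of $I_l$. Thus $A\to\Der R\to P$ is exact. The rings of holomorphic and real
analytic germs are flat over $R$. The ring of smooth germs is flat over that of
real analytic germs \cite{Malgrange}. So the sequence remains exact over each of
these rings, which gives the last assertion. \qed

\begin{example}
Rational first integrals are covered as well. Let $f_0\neq0,f_1,\dots,f_s$ be
polynomials on $\kk^n$ with no common factor. A polynomial vector field $X$
annihilates all the $f_i/f_0$ if and only if $X(f)=cf$ for a rational function
$c$. The denominator of $c$ then divides every $f_i$, so $c$ is a polynomial.
Adjoin $\Gm$ to the trivial presentation and realize $f\in R^{s+1}$. We conclude
that the foliation of all such $X$ is induced by a Lie algebroid.
\end{example}

\subsection{Singularities of orbit closures}

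For family (a) the result can be stated without mention of Lie algebroids.

\begin{proposition}
Let $W\subset\C^n$ be an irreducible affine variety. There are a connected
linear algebraic group $G$, a quasi-affine $G$-variety $Y$ whose tangent sheaf
is generated by $\g$, and a smooth surjective morphism $G\times W\to Y$. If $W$
has exactly one singular point, then $Y$ consists of two orbits.
\end{proposition}

\begin{proof}
Realize the ideal of $W$, starting from the trivial presentation. It descends to
the ideal of an invariant subvariety $Y\subset N$, and
$a\colon G\times W\to Y$ is smooth and surjective. So the tangent sheaf of
$G\times W$ maps onto the pullback of the tangent sheaf of $Y$.

The former is generated by the right-invariant vector fields on $G$ and the
vector fields on $W$. The first kind map into the span of $\g$. A vector field
on $W$ extends to some $X$ on $\C^n$, and there is a $\xi$ with $(X,\xi)\in A$.
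By (\ref{eq:warpj}), the image of $X$ at $(g,x)$ is the value of
$(\operatorname{Ad}_g\xi(x))_N$ at $g\,j(x)$. Since $a$ is faithfully flat, $\g$
generates the tangent sheaf of $Y$.

The smooth locus of $Y$ is irreducible and every orbit in it is open, so it is a
single orbit. If $x_0$ is the only singular point of $W$, then the singular
locus of $Y$ is the orbit of $j(x_0)$.
\end{proof}

\section{Foliations with an isolated singular point}
\label{sect:isolated}

Let $\m$ be the ideal of functions which vanish at $0\in\kk^n$, and $\X$ the
module of vector fields. The foliations $\m^l\X$ of prescribed vanishing order
are instances of Example~\ref{ex:vanish}. The stabilizer theorem also covers
every foliation which contains one of them.

\begin{theorem}
Let $\cF$ be a smooth, real analytic or holomorphic singular foliation whose
germ at $0$ contains $\m^l\X$ for some $l\geq1$. Then $\cF$ is induced by a Lie
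algebroid near $0$. In particular this holds for every holomorphic singular
foliation which spans the tangent space at all points of a punctured
neighbourhood of $0$.
\end{theorem}

\begin{proof}
Suppose that some element of $\cF$ is nonzero at $0$. In suitable coordinates it
is $\partial/\partial x_1$. Bracketing it $l$ times with the fields
$x_1^l\,\partial/\partial x_i$ shows that $\cF=\X$ near $0$.

We may therefore assume that $\cF\subset\m\X$. Then $\h=\cF/\m^l\X$ is a
submodule and a Lie subalgebra of the finite-dimensional Lie algebra
$\mathfrak a=\m\X/\m^l\X$. So $\cF$ is generated near $0$ by the polynomial
vector fields in $\m\X$ whose class lies in $\h$. From here on we work with
$R=\kk[x_1,\dots,x_n]$.

Start from the presentation $(\GL_n,\kk^n,\mathrm{id})$. In it $\m$ descends and
$\rho(A)=\m\X$. Adjoin the identity component $H$ of the automorphism group of
$B=R/\m^l$, whose Lie algebra is $\Der B=\mathfrak a$. Consider the equivariant
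module $E=B\otimes B^*=\Hom_\kk(B,B)$. Here $R$ and $\GL_n$ act on the first
factor, and $H$ acts on the second. Let $\sigma\in E$ be the identity map.

The warp of $\sigma$ along $(b,\sum r_\alpha\otimes\xi_\alpha)$ is the
derivation $\rho(b)-\sum r_\alpha\xi_\alpha$ of $B$. Realize $\sigma$. We obtain
a Lie algebroid $A'$ which maps onto
\[
\Big\{\big(b,\textstyle\sum r_\alpha\otimes\xi_\alpha\big)\in
A\oplus(R\otimes\mathfrak a)\ \Big|\
\rho(b)\equiv\sum r_\alpha\xi_\alpha\bmod\m^l\X\Big\}.
\]
Since $\rho(A)=\m\X$, the induced map $A'\to R\otimes\mathfrak a$ is onto. The
preimage $A''$ of $R\otimes\h$ is therefore a subbundle of $A'$. It is closed
under the bracket, by (\ref{eq:bracket}). Since $\h$ is an $R$-submodule of
$\mathfrak a$, the image of the anchor of $A''$ consists exactly of the vector
fields in $\m\X$ whose class lies in $\h$. So $A''$ induces $\cF$ near $0$.

In the last assertion, $\X/\cF$ is a coherent sheaf supported at $0$. By the
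Nullstellensatz it is annihilated by a power of $\m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
I.~Androulidakis and M.~Zambon.
Smoothness of holonomy covers for singular foliations and essential isotropy.
\emph{Math. Z.}, 275:921--951, 2013.

\bibitem{Backelin}
J.~Backelin.
On the rates of growth of the homologies of Veronese subrings.
In \emph{Algebra, algebraic topology and their interactions}, Lecture Notes in
Math. 1183, pages 79--100. Springer, 1986.

\bibitem{DHKQ}
A.~Davis, C.-Y.~Hung, S.~Ko and K.~Qi.
Finite-rank Lie algebroids for singular foliations of prescribed vanishing
order. arXiv:2608.07351, 2026.

\bibitem{Elkik}
R.~Elkik.
Solutions d'\'equations \`a coefficients dans un anneau hens\'elien.
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4), 6:553--603, 1973.

\bibitem{FM}
M.~K.~Flari and K.~Mackenzie.
Warps and grids for double and triple vector bundles. arXiv:1705.01017, 2017.

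\bibitem{GM}
W.~M.~Goldman and J.~J.~Millson.
The deformation theory of representations of fundamental groups of compact
K\"ahler manifolds. \emph{Publ. Math. IH\'ES}, 67:43--96, 1988.

\bibitem{HM}
P.~J.~Higgins and K.~Mackenzie.
Algebraic constructions in the category of Lie algebroids.
\emph{J. Algebra}, 129:194--230, 1990.

\bibitem{LLS}
C.~Laurent-Gengoux, S.~Lavau and T.~Strobl.
The universal Lie $\infty$-algebroid of a singular foliation.
\emph{Doc. Math.}, 25:1571--1652, 2020.

\bibitem{LLR}
C.~Laurent-Gengoux, R.~Louis and L.~Ryvkin.
An invitation to singular foliations. arXiv:2407.14932, 2024.

\bibitem{Malgrange}
B.~Malgrange.
\emph{Ideals of differentiable functions}. Oxford University Press, 1966.

\bibitem{NS}
H.~Nahari and T.~Strobl.
The minimal Lie groupoid and infinity algebroid of the singular octonionic Hopf
foliation. arXiv:2412.21135, 2024.

\bibitem{PP}
A.~Polishchuk and L.~Positselski.
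\emph{Quadratic algebras}. University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Quillen}
D.~Quillen.
On the (co-)homology of commutative rings.
In \emph{Proc. Sympos. Pure Math.} 17, pages 65--87. Amer. Math. Soc., 1970.

\bibitem{Saito}
K.~Saito.
Theory of logarithmic differential forms and logarithmic vector fields.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 27:265--291, 1980.

\bibitem{Seidenberg}
A.~Seidenberg.
Differential ideals in rings of finitely generated type.
\emph{Amer. J. Math.}, 89:22--42, 1967.

\bibitem{Tate}
J.~Tate.
Homology of Noetherian rings and local rings.
\emph{Illinois J. Math.}, 1:14--27, 1957.

\end{thebibliography}

\end{document}
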